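\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\title{\textbf{Sharp bounds for bipartite strong cliques}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{strong clique} of a graph $G$ is a set of edges that is a clique in $L(G)^2$. Faron and Postle (2019) conjectured that a bipartite subgraph $H$ whose edges form a strong clique has at most $\frac14\sigma_G(H)^2$ edges, where $\sigma_G(H)$ is its Ore-degree. In particular, it should have at most $\Delta(G)^2$ edges. The bound of Kumar, Mohar and Pragada gives about $1.248\,\Delta(G)^2$. We prove the sharp bound $\Delta(G)^2$ whenever $H$ consists of all the edges between two disjoint vertex sets, with no restriction on the edges inside these sets.

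For an arbitrary bipartite subgraph $H$, we prove the same bound when both sides of $H$ have at most $(\sqrt5-1)\Delta(G)$ vertices. We also prove the Ore-degree bound when some edge attaining $\sigma_G(H)$ meets no edge outside $H$. We do not settle the conjecture in full.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. Two edges of a graph $G$ \emph{conflict} if they share an endpoint or are joined by an edge, that is, if they are adjacent in the square $L(G)^2$ of the line graph. A set of pairwise conflicting edges is a \emph{strong clique}. We write $N(v)$ and $\deg(v)$ for the neighbourhood and the degree of $v$ in $G$, and $e(S,T)$ for the number of edges of $G$ between disjoint sets $S$ and $T$.

\subsection{Strong cliques and Ore-degree}

Erd\H{o}s and Ne\v{s}et\v{r}il (see \cite{FGST89}) conjectured that $\chi(L(G)^2)\le\frac54\Delta(G)^2$, a bound attained by balanced blow-ups of $C_5$. The problem is open. For large maximum degree, Wang \cite{Wang} obtained the coefficient $1.3332$, and Luo, Yu and Zhou \cite{LYZ} obtained the optimal coefficient $1+o(1)$ for bipartite graphs. The weaker inequality $\omega(L(G)^2)\le\frac54\Delta(G)^2$, conjectured in \cite{FGST90}, was recently proved by Lu, Qiao, Ying and Song \cite{LQYS} using flag algebra certificates.

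Faron and Postle \cite{FP} had earlier reduced this inequality to a question on bipartite subgraphs. The \emph{Ore-degree} of a non-empty subgraph $H$ of $G$ is
\[
\sigma_G(H):=\max_{xy\in E(H)}\bigl(\deg(x)+\deg(y)\bigr).
\]

\begin{conjecture}[\cite{FP}]\label{conj:FP}
If $H$ is a bipartite subgraph of $G$ and $E(H)$ is a strong clique, then
\[
|E(H)|\le\frac14\,\sigma_G(H)^2.
\]
\end{conjecture}

Since $\sigma_G(H)\le2\Delta(G)$, the conjecture predicts that $|E(H)|\le\Delta(G)^2$, and the two statements coincide for regular $G$. Neither follows from the bound in \cite{LQYS}.

Conjecture \ref{conj:FP} is known when $G$ itself is bipartite \cite{FP}. Cames van Batenburg, Kang and Pirot \cite{CKP} proved that every strong clique of a $C_5$-free graph has at most $\Delta(G)^2$ edges. For arbitrary $G$, Kumar, Mohar and Pragada improved the coefficient $\frac13$ of \cite{FP} as follows.

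\begin{theorem}[\cite{KMP}]\label{thm:KMP}
If $H$ is a bipartite subgraph of $G$ and $E(H)$ is a strong clique, then
\[
|E(H)|\le\frac{620}{1987}\,\sigma_G(H)^2 .
\]
\end{theorem}

In terms of the maximum degree, this gives $|E(H)|\le1.2482\,\Delta(G)^2$.

\subsection{Sharp bounds}

We prove the conjectured bound in three situations, each of which allows $G$ to contain triangles and $5$-cycles. Call a bipartite subgraph $H$ with sides $X$ and $Y$ a \emph{cut} of $G$ if it contains every edge of $G$ between $X$ and $Y$. We do not require that $X\cup Y=V(G)$, and $G[X]$ and $G[Y]$ are arbitrary. Our main result is the following.

\begin{theorem}\label{thm:cut}
If $H$ is a cut of $G$ and $E(H)$ is a strong clique, then
\[
|E(H)|\le\Delta(G)^2.
\]
In particular, Conjecture \ref{conj:FP} holds for all cuts of regular graphs.
\end{theorem}

If $G$ has no induced $2K_2$, then any two of its edges conflict, and every bipartite subgraph lies in a cut. This gives the following consequence.

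\begin{corollary}
Every bipartite subgraph of a graph $G$ with no induced $2K_2$ has at most $\Delta(G)^2$ edges.
\end{corollary}

The other two results apply to bipartite subgraphs that need not be cuts.

\begin{theorem}\label{thm:ore}
Let $H$ be a bipartite subgraph of $G$ such that $E(H)$ is a strong clique. Suppose that some $ab\in E(H)$ satisfies $\deg(a)+\deg(b)=\sigma_G(H)$ and that every edge of $G$ incident with $a$ or $b$ belongs to $H$. Then
\[
|E(H)|\le\deg(a)\deg(b)\le\frac14\,\sigma_G(H)^2.
\]
\end{theorem}

\begin{theorem}\label{thm:small}
Let $H$ be a bipartite subgraph of $G$ such that $E(H)$ is a strong clique. If both sides of $H$ have at most $(\sqrt5-1)\Delta(G)$ vertices, then $|E(H)|\le\Delta(G)^2$.
\end{theorem}

These bounds are attained not only by $K_{\Delta,\Delta}$ but also by non-bipartite graphs. For $1\le f\le p$, let $G$ be the blow-up of $C_5$ whose consecutive parts $V_1,\dots,V_5$ have sizes $f,\ p,\ 2p-f,\ p,\ f$. Then $\Delta(G)=2p$ and $E(G)$ is a strong clique. The cut between $V_2\cup V_4$ and $V_1\cup V_3\cup V_5$ has exactly $4p^2$ edges. Any edge between $V_2$ and $V_3$ satisfies the hypothesis of Theorem \ref{thm:ore}, and Theorem \ref{thm:small} applies when $f\le2p/5$.

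The proofs in \cite{FP,KMP} count edges from a vertex of maximum degree in $H$. We keep their idea of charging an edge of $H$ to an edge of $G$ that witnesses a conflict, but we count from a complete bipartite subgraph with as many vertices as possible. Its maximality gives a Hall-type condition, and this makes the charging lossless. Theorem \ref{thm:cut} is proved in Section \ref{sec:cut}, and Theorems \ref{thm:ore} and \ref{thm:small} in Section \ref{sec:matching}.

Our results fall short of Conjecture \ref{conj:FP}, and they give no new bound on the strong chromatic index. The natural next step is the following.

\begin{problem}
Does Theorem \ref{thm:cut} hold for every bipartite subgraph $H$ whose edges form a strong clique?
\end{problem}

\section{Proof of Theorem \ref{thm:cut}}\label{sec:cut}

We begin with the numerical inequality that closes the argument.

\begin{lemma}\label{lem:rho}
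Let $0<u,w\le\Delta$, and for $s\in\{u,w\}$ put
\[
\rho(s):=\max\bigl\{s,\ \min\{\Delta-s,\ u+w\}\bigr\}.
\]
Then
\[
uw+\rho(u)(\Delta-w)+\rho(w)(\Delta-u)\le\Delta^2.
\]
\end{lemma}

\begin{proof}
By scaling, assume that $\Delta=1$. If $w=1$, then $\rho(w)=1$ and the left side equals $1$. The case $u=1$ is symmetric, so let $u,w<1$. Since
\[
1-uw=(1-u)+(1-w)-(1-u)(1-w),
\]
division by $(1-u)(1-w)$ turns the claim into
\begin{equation}\label{eq:rho}
\frac{1-\rho(u)}{1-u}+\frac{1-\rho(w)}{1-w}\ge1 .
\end{equation}
Both terms are non-negative. If $u\ge\frac12$, then $\rho(u)=u$ and the first term equals $1$. The case $w\ge\frac12$ is symmetric.

It remains to consider $u,w<\frac12$. Here $\rho(u)=\min\{1-u,u+w\}$, so
\[
1-\rho(u)=\max\{u,\ 1-u-w\}\ge\frac{1-w}{2}.
\]
Likewise $1-\rho(w)\ge\frac{1-u}{2}$. Thus the left side of \eqref{eq:rho} is at least
\[
\frac12\left(\frac{1-w}{1-u}+\frac{1-u}{1-w}\right)\ge1. \qedhere
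\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cut}]
Let $X$ and $Y$ be the sides of $H$, put $\Delta:=\Delta(G)$, and assume that $E(H)\ne\emptyset$. Call $(U,W)$ a \emph{biclique} if $\emptyset\ne U\subseteq X$, $\emptyset\ne W\subseteq Y$, and every vertex of $U$ is adjacent in $G$ to every vertex of $W$. Since $H$ is a cut, all edges between $U$ and $W$ then belong to $H$.

Choose a biclique $(U,W)$ with $|U|+|W|$ maximum, and put
\[
u:=|U|,\qquad w:=|W|,\qquad X':=X\setminus U,\qquad Y':=Y\setminus W.
\]
Note that $u,w\le\Delta$, and let $\rho$ be as in Lemma \ref{lem:rho}. We have
\begin{equation}\label{eq:split}
|E(H)|=uw+e(U,Y')+e(W,X')+e(X',Y').
\end{equation}
We will bound the last term using edges inside $X$ and inside $Y$.

Consider an edge $xy$ with $x\in X'$ and $y\in Y'$. If some $a\in U$ and some $b\in W$ were both outside $N(x)\cup N(y)$, then the edges $ab$ and $xy$ of $H$ would not conflict. Hence
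\begin{equation}\label{eq:types}
W\subseteq N(x)\cup N(y)\qquad\text{or}\qquad U\subseteq N(x)\cup N(y).
\end{equation}
For $y\in Y'$, define
\[
D(y):=\{x\in X'\cap N(y):\ W\subseteq N(x)\cup N(y)\}.
\]
We claim that
\begin{equation}\label{eq:D}
|D(y)|\le\frac{\rho(w)}{w}\,|N(y)\cap W|.
\end{equation}

Suppose first that $W\not\subseteq N(y)$. Every vertex of $D(y)$ is adjacent to all of $W\setminus N(y)$, so $(U\cup D(y),\,W\setminus N(y))$ is a biclique. The choice of $(U,W)$ gives $|D(y)|\le|N(y)\cap W|$. This implies \eqref{eq:D}, as $\rho(w)\ge w$.

Now suppose that $W\subseteq N(y)$. Then $|D(y)|\le\deg(y)-w\le\Delta-w$. Moreover, $(D(y),\{y\})$ is a biclique unless $D(y)$ is empty, so $|D(y)|\le u+w$. Thus $|D(y)|\le\rho(w)$, which is \eqref{eq:D} in this case.

Summing \eqref{eq:D} over $y\in Y'$ shows that at most $\frac{\rho(w)}{w}\,e(W,Y')$ edges satisfy the first alternative in \eqref{eq:types}. By symmetry, at most $\frac{\rho(u)}{u}\,e(U,X')$ edges satisfy the second. Substituting in \eqref{eq:split}, and using $\rho(u)\ge u$ and $\rho(w)\ge w$, we obtain
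\[
|E(H)|\le uw+\frac{\rho(u)}{u}\,e(U,X'\cup Y')+\frac{\rho(w)}{w}\,e(W,X'\cup Y').
\]
Each vertex of $U$ has $w$ neighbours in $W$, so $e(U,X'\cup Y')\le u(\Delta-w)$. Similarly, $e(W,X'\cup Y')\le w(\Delta-u)$. Therefore
\[
|E(H)|\le uw+\rho(u)(\Delta-w)+\rho(w)(\Delta-u)\le\Delta^2
\]
by Lemma \ref{lem:rho}.
\end{proof}

\section{Proofs of Theorems \ref{thm:ore} and \ref{thm:small}}\label{sec:matching}

When $H$ is not a cut, a complete bipartite subgraph of $G$ may use edges outside $H$, and \eqref{eq:types} can fail. We replace it by a matching of non-edges, supplied by Hall's theorem.

\begin{lemma}\label{lem:hall}
Let $B$ and $A$ be disjoint vertex sets of $G$. Among all pairs of possibly empty sets $U\subseteq B$ and $W\subseteq A$ such that every vertex of $U$ is adjacent to every vertex of $W$, choose one with $|U|+|W|$ maximum. Then there are injections
\[
\varphi:B\setminus U\to W\qquad\text{and}\qquad\psi:A\setminus W\to U
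\]
such that $x\varphi(x)\notin E(G)$ for all $x\in B\setminus U$, and $y\psi(y)\notin E(G)$ for all $y\in A\setminus W$.
\end{lemma}

\begin{proof}
For $S\subseteq B\setminus U$, let $S^*$ be the set of vertices of $W$ having a non-neighbour in $S$. The pair $(U\cup S,\,W\setminus S^*)$ is admissible, so $|S^*|\ge|S|$. Hall's theorem gives $\varphi$, and $\psi$ is obtained symmetrically.
\end{proof}

Throughout this section, $X$ and $Y$ denote the sides of $H$.

\subsection{An edge of maximum Ore-degree}

\begin{proof}[Proof of Theorem \ref{thm:ore}]
Assume that $a\in X$ and $b\in Y$. By hypothesis, $A:=N(a)\subseteq Y$ and $B:=N(b)\subseteq X$. Every edge of $H$ has an endpoint in $A\cup B$, since it equals or conflicts with $ab$.

For $x\in B$, let $\gamma(x)$ be the number of non-neighbours of $x$ in $A$. For $y\in A$, let $\gamma(y)$ be the number of non-neighbours of $y$ in $B$. If $x\in B$, then $xb\in E(H)$, so $\deg(x)\le\sigma_G(H)-\deg(b)=|A|$. Hence $x$ has at most $\gamma(x)$ neighbours outside $A\cup B$. Likewise, each $y\in A$ has at most $\gamma(y)$ neighbours outside $A\cup B$.

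Take $U$, $W$, $\varphi$ and $\psi$ from Lemma \ref{lem:hall}. We map each edge of $H$ with exactly one endpoint in $A\cup B$ to an edge of $G$ from $U\cup W$ to $V(G)\setminus(A\cup B)$, as follows.
\begin{itemize}
\item An edge between $U$ and $Y\setminus A$, or between $W$ and $X\setminus B$, is mapped to itself.

\item Let $xy\in E(H)$ with $x\in B\setminus U$ and $y\in Y\setminus A$. Since $x$ has a non-neighbour in $A$, we have $x\ne a$. Thus $xy$ is disjoint from the edge $a\varphi(x)$ of $H$. The vertex $a$ is adjacent to neither $x$ nor $y$, and $\varphi(x)$ is not adjacent to $x$. As the two edges conflict, $\varphi(x)y\in E(G)$. Map $xy$ to $\varphi(x)y$.

\item Symmetrically, an edge $xy\in E(H)$ with $x\in X\setminus B$ and $y\in A\setminus W$ is mapped to the edge $x\psi(y)$ of $G$.
\end{itemize}
The images in the first case join $X$ to $Y$, those in the second lie inside $Y$, and those in the third lie inside $X$. Since $\varphi$ and $\psi$ are injective, so is the whole map. Therefore
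\[
|E(H)|\le e(B,A)+\sum_{z\in U\cup W}\gamma(z).
\]
There are no non-adjacent pairs between $U$ and $W$, so the sum counts each non-adjacent pair in $B\times A$ at most once. It follows that $|E(H)|\le|A||B|=\deg(a)\deg(b)$.
\end{proof}

\subsection{Subgraphs with small sides}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Put $\Delta:=\Delta(G)$, $p:=|X|$ and $q:=|Y|$, and assume that $p\le q\le(\sqrt5-1)\Delta$. Apply Lemma \ref{lem:hall} with $B=X$ and $A=Y$, and put $u:=|U|$ and $w:=|W|$.

\medskip
\noindent\emph{Case 1: $U$ and $W$ are both non-empty.} Then $u,w\le\Delta$. We construct an injection from $E(H)$ to the set of edges of $G$ that meet $U\cup W$.

An edge of $H$ that meets $U\cup W$ is mapped to itself. Consider $xy\in E(H)$ with $x\in X\setminus U$ and $y\in Y\setminus W$. The vertices $\psi(y)\in U$ and $\varphi(x)\in W$ are adjacent in $G$.
\begin{itemize}
\item If $\psi(y)\varphi(x)\notin E(H)$, map $xy$ to this edge.

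\item Otherwise $\psi(y)\varphi(x)$ conflicts with $xy$. Since $x\varphi(x)$ and $y\psi(y)$ are non-edges, at least one of $x\psi(y)$ and $\varphi(x)y$ is an edge of $G$. Map $xy$ to such an edge.
\end{itemize}
The images are of four disjoint kinds: edges of $H$, edges between $U$ and $W$ not in $H$, edges inside $X$, and edges inside $Y$. Within each kind, the image determines $xy$, because $\varphi$ and $\psi$ are injective. Consequently,
\[
|E(H)|\le\sum_{z\in U\cup W}\deg(z)-uw\le\Delta(u+w)-uw=\Delta^2-(\Delta-u)(\Delta-w)\le\Delta^2.
\]

\medskip
\noindent\emph{Case 2: $U$ or $W$ is empty.} If $U=\emptyset$, then $\varphi$ matches $X$ into $Y$ by non-edges. If $W=\emptyset$, then $\psi$ matches $Y$ into $X$ by non-edges, and so $p=q$. In either case, we can write $X=\{x_1,\dots,x_p\}$ and choose distinct $y_1,\dots,y_p\in Y$ with $x_iy_i\notin E(G)$ for all $i$.

Let $s$ be the number of edges of $G$ inside $X$ or inside $Y$. If $i\ne j$ and both $x_iy_j$ and $x_jy_i$ belong to $H$, then these two edges conflict, so $x_ix_j$ or $y_iy_j$ is an edge of $G$. This can happen for at most $s$ pairs $\{i,j\}$. Hence
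\[
|E(H)|\le\binom p2+s+p(q-p).
\]
Counting degrees in $X\cup Y$ gives $|E(H)|+s\le\frac12\Delta(p+q)$. Adding the two inequalities, we get
\[
2|E(H)|\le pq-\frac{p^2}{2}+\frac{\Delta(p+q)}{2}\le\frac{q^2}{2}+\Delta q\le2\Delta^2,
\]
where the last step uses $q\le(\sqrt5-1)\Delta$.
\end{proof}

\end{document}
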